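\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\title{The Willmore problem for simplicial surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
The minimum of Bobenko's conformal energy over all simplicial tori is shown to be $4\pi$, in every codimension. The minima are also found for the other closed surfaces of Euler characteristic at least $-2$, including the surface of genus two, the projective plane and the Klein bottle. The proof rests on a new integral formula for the energy.
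\end{abstract}

\section{Introduction}

The Willmore problem asks for the least value of ${\cal W}=\int(|H|^2-K)\,dA$ on closed surfaces of a given topological type in $\R^n$. For smooth surfaces its status is as follows.
\begin{itemize}
\item For tori the minimum is $2\pi^2$. This is the Willmore conjecture, proved by Marques and Neves \cite{MN} for $n=3$ and, in a recent preprint, by Ni and Wang \cite{NW} for all $n$.
\item For projective planes and $n\ge4$ the minimum is $4\pi$ \cite{LY}.
\item For genus two and for the Klein bottle there are comparison surfaces \cite{K}, but to our knowledge the minimum is unknown.
\end{itemize}

Bobenko \cite{B1} introduced a M\"obius invariant analogue of ${\cal W}$ for a simplicial surface $S$ with vertices $V$, edges $E$ and faces $F$:
$$
W(S)=\sum_{e\in E}\beta(e)-\pi|V|.
$$
Here $\beta(e)\in[0,\pi]$ is the angle between the consistently oriented circumcircles of the two faces at $e$. He proved that $W\ge0$ and that $W$ vanishes on convex polyhedra inscribed in a sphere. This solves the discrete Willmore problem for spheres.

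Later work treats the gradient flow \cite{BS}, smooth limits of $W$ and of the associated bending energy \cite{B2,GO}, and an interpretation by rolling spheres \cite{KPSS}. Bobenko and Weidner \cite{BW} found numerically that a triangulated Clifford torus is an unstable critical point of $W$. We know of no topological type other than the sphere for which the minimum has been determined.

Throughout, a simplicial surface in $\R^n$, $n\ge2$, is a closed connected triangulated surface with a point $x_v$ assigned to each vertex, such that the three points of each face are distinct. Self-intersections are allowed, and lines count as circles. Nothing is assumed about the number or shape of the triangles.

\begin{theorem}\label{t.main}
Let $M$ be a closed connected surface with Euler characteristic $-2\le\chi\le1$. Every simplicial surface $S$ of type $M$ in $\R^n$ satisfies
$$
W(S)\ge\pi(4-\chi),
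$$
and equality is attained for every $n\ge2$. If $M$ is orientable, $\pi(4-\chi)$ is also the infimum over embedded polyhedra of type $M$ in $\R^3$.
\end{theorem}

The minimum is thus $4\pi$ for the torus and the Klein bottle, $6\pi$ for genus two and $3\pi$ for the projective plane. For $\chi\le-3$ we do not determine it; we only show that the infimum lies between $\pi(2-\chi)$ and $\pi(4-\chi)$. This is enough to give sharp thresholds valid for all topological types.

\begin{corollary}\label{c.main}
A simplicial surface with $W<3\pi$ is a sphere. One with $W<4\pi$ is a sphere or a projective plane. In particular $W\ge4\pi$ for every orientable surface of positive genus. These constants are optimal.
\end{corollary}

We write $W$ as an integral over planar projections and bound the integrand by a topological argument. Counting extrema of projections goes back to the F\'ary--Milnor theorem \cite{M}, and Topping \cite{T} applied integral geometry to the smooth Willmore conjecture. As in \cite{HRS}, we regard the surface as an ideal polyhedron in the Klein model. Our measure is a Gaussian form of the hyperbolic Crofton measure \cite{Sa}. The device of choosing a large side of every cut is borrowed from the tangles of Robertson and Seymour \cite{RS}.

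\section{Conformal Energy and Projections}\label{s.formula}

By stereographic projection we place the points $x_v$ on the unit sphere $S^n\subset\R^{n+1}$. Since $W$ is continuous in the vertices, it suffices to prove lower bounds when these points are pairwise distinct. We assume this until Section~\ref{s.min}.

Map each face affinely onto the flat triangle spanned by its vertices. An affine function on $\R^{n+1}$ then defines a function on the abstract surface $S$, denoted by the same letter. For example,
$$
\lambda_v(x)=1-x_v\cdot x
$$
vanishes at $v$ and is positive on the rest of $S$.

Let $\gamma$ be the standard Gaussian measure on $\R^{n+1}$. On affine functions $f(x)=\xi\cdot x-t$ we use the infinite measure
$$
d\nu(f)=\frac1{\sqrt{2\pi}}\,e^{t^2/2}\,dt\,d\gamma(\xi).
$$
A {\it projection} is a complex affine function $z=f+ih$. Projections carry the measure $\mu=\nu\times\nu$, which is invariant under $z\mapsto e^{i\theta}z$.

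For almost every $z$ the numbers $z(v)$ are nonzero and no two of them lie on a line through $0$. We consider only such $z$. Let $N(z)$ be the number of zeros of $z$ on $S$; they lie in the interiors of faces. If a closed ray from $0$ contains no $z(v)$, its preimage in $S$ is a compact one-dimensional manifold bounded by the zeros. We call it a {\it page}. Every page consists of $N/2$ arcs and some closed curves.

\begin{definition}
A voting rule divides the subsets of $V$ into winning and losing ones so that supersets of winning sets win, exactly one of any two complementary sets wins, and all one-element sets lose.

A vertex $v$ is a pivot of $z$ if the vertices in each of the two open half-planes bounded by $\R z(v)$ form a losing set. The ray through $z(v)$ is then called a near ray, and the opposite ray a far ray. The number of pivots is denoted by $m(z)$.
\end{definition}

The simplest example is the majority vote of three fixed vertices. From now on a voting rule is given.

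\begin{lemma}\label{l.rays}
The number $m$ is odd, and near and far rays alternate around $0$. Suppose that $m\ge3$ and that at most $(m-3)/2$ of the far rays are discarded. Then each open sector between consecutive remaining far rays lies in an open half-plane whose vertices form a losing set.
\end{lemma}

{\it Proof.} Let $A_\theta$ be the set of vertices with $\arg z(v)\in(\theta,\theta+\pi)$. As $\theta$ increases, $v$ leaves $A_\theta$ in the direction of $z(v)$ and enters in the opposite direction. So $A_\theta$ changes from winning to losing exactly at the near rays, and back exactly at the far rays. Since $A_{\theta+\pi}$ is the complement of $A_\theta$ for generic $\theta$, the number $m$ of changes in a half-turn is odd.

In the cyclic list of all $2m$ rays, consecutive remaining far rays are at most $m-1$ steps apart, while a half-turn takes $m$ steps. Hence the sector $(\theta_1,\theta_2)$ between them has angle less than $\pi$. For $\theta$ slightly smaller than $\theta_1$ it lies in the half-plane $(\theta,\theta+\pi)$, and $A_\theta$ loses.\qed

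For a pivot $v$ let $\Gamma_v$ be the page over its far ray. On each segment of $\Gamma_v$ the function $|z|/\lambda_v$ is a quotient of affine functions, and for almost every $z$ it is strictly monotone there. A {\it turn} of $\Gamma_v$ is a local extremum of this function lying on an edge of $S$. Let $\tau_v$ be the number of turns.

\begin{proposition}\label{p.formula}
For every voting rule,
\begin{align}
\int(m-1)\,d\mu&=1,\label{e.one}\\
\int\Big(2\sum_{\text{pivots }v}\tau_v-N\Big)\,d\mu&=\frac{W(S)}{\pi}+\chi.\label{e.energy}
\end{align}
\end{proposition}

The next section proves these formulas. Afterwards we choose the rule so that the second integrand is at least four times the first.

\section{Computation of the Integrals}

For $\xi\in\R^{n+1}$ put
$$
T(\xi)=\max_{A\text{ winning}}\ \min_{v\in A}\ \xi\cdot x_v,
\qquad h_\xi(x)=\xi\cdot x-T(\xi).
$$
The function $T$ is piecewise linear and $1$-Lipschitz. For generic $\xi$ we have $T(\xi)=\xi\cdot x_{v(\xi)}$, where $v(\xi)$ is the only vertex such that the vertices above it and the vertices below it, in the direction $\xi$, both form losing sets. In particular $T$ is odd. A winning set contains two distinct vertices, so
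\begin{equation}\label{e.c}
|T(\xi)|\le c\,|\xi|,\qquad c=\max_{v\ne v'}\tfrac12|x_v+x_{v'}|<1.
\end{equation}

Write a projection as $z(x)=(\eta+i\xi)\cdot x-w$. Then
$$
d\mu=\frac1{2\pi}\,e^{|w|^2/2}\,d^2w\,d\gamma(\xi)\,d\gamma(\eta).
$$
We denote integration against $\gamma$ by $\Ex$. Fix $\xi,\eta$ and put $y_v=(\eta+i\xi)\cdot x_v$. To integrate a term belonging to the pivot $v$ we use polar coordinates
\begin{equation}\label{e.polar}
w=y_v+\rho e^{i\theta},\qquad \rho\in\R,\quad 0\le\theta<\pi,
\qquad d^2w=|\rho|\,d\rho\,d\theta.
\end{equation}
Whether $v$ is a pivot depends only on $\theta$, and for almost every $\theta$ exactly one vertex qualifies. For $\theta=0$ it is $v(\xi)$. By rotation invariance every $\theta$ contributes equally after averaging over $\xi,\eta$. Hence, for any rotation invariant function $\Psi(z,v)\ge0$,
\begin{equation}\label{e.basic}
\int\sum_{\text{pivots }v}\Psi(z,v)\,d\mu
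=\sqrt{\frac\pi2}\ \Ex_\xi\Big[e^{T^2/2}\int|f(v(\xi))|\,
\Psi\big(f+ih_\xi,v(\xi)\big)\,d\nu(f)\Big].
\end{equation}

{\it Proof of (\ref{e.one}).} Put
$$
D(u)=\int_0^ue^{s^2/2}\,ds,\qquad G(u)=e^{u^2/2}-uD(u).
$$
For $|u|\le a$ we have
\begin{equation}\label{e.G}
\int_{-a}^a|s-u|\,e^{s^2/2}\,ds=2e^{a^2/2}-2G(u),
\end{equation}
because both sides agree at $u=0$ and have derivative $2D(u)$.

Fix $\xi,\eta$ and take $R>\max|y_v|$. For $|w|\ge R$ all near rays lie in one open half-plane, so $m=1$ by Lemma~\ref{l.rays}. For the vertex $v$ belonging to the angle $\theta$ write $e^{-i\theta}y_v=u_\theta+it_\theta$. Using (\ref{e.polar}), and (\ref{e.G}) with $a^2=R^2-t_\theta^2$, we obtain
$$
\int_{|w|<R}m\,e^{|w|^2/2}\,d^2w
=2\pi e^{R^2/2}-2\int_0^\pi e^{t_\theta^2/2}\,G(u_\theta)\,d\theta.
$$
The same integral with $1$ in place of $m$ equals $2\pi(e^{R^2/2}-1)$. Subtract, divide by $2\pi$ and average over $\xi,\eta$:
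$$
\int(m-1)\,d\mu=1-\Ex\big[e^{T(\xi)^2/2}\,G(\eta\cdot x_{v(\xi)})\big].
$$

It remains to show that the last expectation converges absolutely and vanishes. The factor $e^{T^2/2}$ is integrable by (\ref{e.c}). For fixed $\xi$ the variable $\eta\cdot x_{v(\xi)}$ is standard normal, and
$$
G(u)\,e^{-u^2/2}=\frac d{du}\big(D(u)\,e^{-u^2/2}\big).
$$
The function $D(u)e^{-u^2/2}$ tends to $0$ at $\pm\infty$. Since $G'=-D$, the function $G$ changes sign at most twice. So $G$ is integrable against the normal distribution and has mean zero.\qed

Formula (\ref{e.energy}) depends on the following lemma, which says that the contribution of an edge is the same for all voting rules.

\begin{lemma}\label{l.edge}
Let $\tau(e,z)$ be the number of pivots $v$ such that $\Gamma_v$ has a turn on the edge $e$. Then
$$
\int\tau(e,z)\,d\mu(z)=\frac{\beta(e)}{2\pi}.
$$
\end{lemma}

{\it Proof.} We first check that the left-hand side is M\"obius invariant. A M\"obius transformation of $S^n$ extends to a projective map $x\mapsto x'$ of the ball, given by a Lorentz matrix. It acts linearly on affine functions by $f'(x')=\kappa(x)f(x)$, where $\kappa>0$ does not depend on $f$. This action preserves $|\xi|^2-t^2$ and hence $\nu$. It takes $\lambda_v$ to a positive multiple of the new $\lambda_v$. So it preserves pivots, pages and turns.

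We may therefore assume that $e$ is the diameter on the first coordinate axis. Write $x=(x_1,\bar x)$, and let $a,b$ be the vertices opposite to $e$. The two circumcircles are great circles, and $\beta(e)=\pi-\angle(\bar a,\bar b)$. Consequently the double wedge
$$
C=\{\zeta\in\R^n:\ (\zeta\cdot\bar a)(\zeta\cdot\bar b)>0\}
$$
has probability $\beta(e)/\pi$ under any centered isotropic Gaussian distribution.

Now apply (\ref{e.basic}). Fix $\xi$ and put $v=v(\xi)$. The section $h_\xi=0$ crosses the interior of $e$ when $|T|<|\xi_1|$, at the point $q=(y,0)$ with $y=T/\xi_1$. This point belongs to $\Gamma_v$ when $f(v)f(q)<0$. Parametrize the functions $f$ by
$$
f=f_0+u\lambda_v,\qquad f_0(x)=\eta\cdot(x-q),\qquad \eta\in\R^{n+1},\ u\in\R.
$$
The coefficients of $f$ are $(\eta-ux_v,\ \eta\cdot q-u)$. The absolute Jacobian of this substitution is $\lambda_v(q)$, and
$$
d\nu(f)=\frac{\lambda_v(q)}{\sqrt{2\pi}}\,e^{y^2\eta_1^2/2}\,e^{uf_0(v)}\,du\,d\gamma(\eta).
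$$
We have $f(v)=f_0(v)$, and the condition $q\in\Gamma_v$ reads $uf_0(v)<0$. The integral of $|f_0(v)|\,e^{uf_0(v)}$ over this half-line of values of $u$ is $1$.

The function $f/\lambda_v=u+f_0/\lambda_v$ has a local extremum at $q$ if and only if $f_0$ has the same sign on the two segments of the section issuing from $q$. On the section,
$$
f_0=f_0-\frac{\eta_1}{\xi_1}h_\xi
=\Big(\bar\eta-\frac{\eta_1}{\xi_1}\bar\xi\Big)\cdot\bar x,
$$
and on the two segments $\bar x$ is a positive multiple of $\bar a$ and of $\bar b$, respectively. Thus
\begin{equation}\label{e.tau}
\int\tau(e,z)\,d\mu=\frac12\,\Ex\Big[{\bf 1}_{|T|<|\xi_1|}\,\lambda_v(q)\,
e^{(T^2+y^2\eta_1^2)/2}\ {\bf 1}_C\Big(\bar\eta-\frac{\eta_1}{\xi_1}\bar\xi\Big)\Big].
\end{equation}

Keeping $\bar\xi,\bar\eta$ fixed, substitute
$$
r=\xi_1\sqrt{1-y^2},\qquad s=\eta_1\sqrt{1-y^2}.
$$
Since $r^2=\xi_1^2-T^2$ and $\nabla T=x_v$, we have $r\,dr=\xi_1\lambda_v(q)\,d\xi_1$. It follows that
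$$
dr\,ds=\lambda_v(q)\,d\xi_1\,d\eta_1,\qquad
r^2+s^2=\xi_1^2+\eta_1^2-T^2-y^2\eta_1^2,\qquad \frac sr=\frac{\eta_1}{\xi_1}.
$$
By the Lipschitz property and (\ref{e.c}), the set $\{\xi_1>|T|\}$ is a half-line, on which $r$ increases from $0$ to $\infty$. In the same way $\{\xi_1<-|T|\}$ is mapped bijectively onto $r<0$. So (\ref{e.tau}) is half the probability that $\bar\eta-(s/r)\bar\xi\in C$, where $r,s,\bar\xi,\bar\eta$ are independent standard Gaussians. For given $r,s$ this vector is a centered isotropic Gaussian, so the probability is $\beta(e)/\pi$.\qed

{\it Proof of (\ref{e.energy}).} Apply (\ref{e.one}) to the majority vote of the three vertices of a face. For this rule $m=3$ if the face contains a zero of $z$, and $m=1$ otherwise. Hence the projections with a zero in a given face have measure $1/2$, which is Crofton's formula for an ideal triangle. So $\int N\,d\mu=|F|/2$. By Lemma~\ref{l.edge} the left-hand side of (\ref{e.energy}) equals
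$$
\frac1\pi\sum_{e\in E}\beta(e)-\frac{|F|}2=\frac{W(S)}\pi+|V|-\frac{|F|}2,
$$
and $|V|-|F|/2=\chi$.\qed

\section{Lower Bounds for the Energy}

Let $k_v$ be the number of closed curves in $\Gamma_v$. Each of them has at least two turns. Each of the $N/2$ arcs has at least one, since $|z|/\lambda_v$ vanishes at its ends. Therefore
\begin{equation}\label{e.J}
2\sum_{\text{pivots }v}\tau_v-N\ \ge\ J:=(m-1)N+4\sum_{\text{pivots }v}k_v.
\end{equation}

\begin{proposition}\label{p.all}
Every simplicial surface satisfies $W(S)\ge\pi(2-\chi)$.
\end{proposition}

{\it Proof.} Take any voting rule. By Proposition~\ref{p.formula} it suffices to show $J\ge2(m-1)$. This is clear if $N\ge2$, and also if at least $(m-1)/2$ of the pages $\Gamma_v$ contain closed curves. In the remaining case $N=0$ and at most $(m-3)/2$ far rays meet $z(S)$. The connected set $z(S)$ then lies in a single sector between the other far rays. By Lemma~\ref{l.rays} the set $V$ loses, a contradiction.\qed

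To replace $2$ by $4$ we use topology. Consider ${\cal H}=H_1(S;\mathbb Z_2)$ with its nondegenerate intersection form. A {\it block} is a line spanned by a class of self-intersection $1$, or a plane on which the form is nondegenerate and alternating. Every nondegenerate subspace is an orthogonal sum of blocks. A {\it splitting} is a decomposition of ${\cal H}$ into mutually orthogonal blocks.

\begin{lemma}\label{l.mark}
If $-2\le\chi\le1$, one can mark some of the blocks so that every splitting contains exactly one marked block.
\end{lemma}

{\it Proof.} For the torus there is only one splitting. For genus two the splittings are the pairs $\{U,U^\perp\}$, and we mark one block in each pair.

For a non-orientable surface the cross-caps give an orthonormal basis $a_1,\dots,a_d$ of ${\cal H}$, with $d=2-\chi\le4$. Put $a=\sum a_i$. We name lines by their generators; every splitting contains at least one line. If $d\le2$ there is only one splitting. If $d=3$ the splittings are $\{a_1,a_2,a_3\}$ and $\{a,a^\perp\}$, and we mark $a_1$ and $a$.

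If $d=4$, the classes of self-intersection $1$ are the $a_i$ and the $b_i=a+a_i$. The $b_i$ are orthonormal, and $a_i\perp b_j$ only for $i=j$. So the splittings are
$$
\{a_1,a_2,a_3,a_4\},\qquad\{b_1,b_2,b_3,b_4\},\qquad\{a_i,b_i,P_i\}\quad(1\le i\le4),
$$
with four distinct planes $P_i=\langle a_i,b_i\rangle^\perp$. We mark $a_1$, $b_2$, $P_3$ and $P_4$.\qed

Fix such a marking. Call $A\subset V$ {\it large} if the subcomplex spanned by $A$ carries all classes of some marked block. Two large sets always intersect. Otherwise their subcomplexes would be disjoint, so their marked blocks would be orthogonal and could be completed to a splitting.

Extend the large sets to a maximal family of pairwise intersecting nonempty subsets of $V$, and declare its members winning. By maximality this family is closed under supersets and contains exactly one of any two complementary sets. The set $V\setminus\{v\}$ spans the complement of an open disc, which carries all of ${\cal H}$. So it is large, and $\{v\}$ loses. We have obtained a voting rule.

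\begin{lemma}\label{l.key}
For this rule $J\ge4(m-1)$.
\end{lemma}

{\it Proof.} This follows at once from the definition of $J$ if $N\ge4$, or if all $k_v$ are positive. So assume that $N\in\{0,2\}$ and that one of the pages $\Gamma_v$, call it $\Gamma$, has no closed curve.

Call a page $\Gamma_v$ and its far ray {\it thin} if the page is connected or empty, and {\it thick} otherwise. A thick page has $k_v\ge2-N/2$. If there are at least $(m-1)/2$ thick pages, then
$$
J\ge(m-1)N+(m-1)(4-N)=4(m-1).
$$
Suppose instead that there are at most $(m-3)/2$. The thin far rays cut the plane into open sectors $Q_j$. Let $U_j\subset{\cal H}$ be the image of $H_1(z^{-1}(Q_j);\mathbb Z_2)$. These subspaces are mutually orthogonal, because the sets $z^{-1}(Q_j)$ are disjoint.

We claim that they span ${\cal H}$. The page $\Gamma$ is an arc or is empty, so any class is represented by a cycle in $S\setminus\Gamma$. On $S\setminus\Gamma$ the argument of $z$ has a continuous real branch. The other thin pages, without their endpoints, are level sets of this branch, and each is connected or empty. Put the cycle in general position. It crosses each of these levels an even number of times. Join the crossing points in pairs by paths within the level, cut the cycle at the crossings, and close it up with parallel copies of the paths on both sides. This does not change its class. The result is a sum of cycles in the sets $z^{-1}(Q_j)$, which proves the claim.

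Mutually orthogonal subspaces spanning ${\cal H}$ are nondegenerate. Decomposing each $U_j$ into blocks therefore gives a splitting, so some $U_j$ contains a marked block.

By Lemma~\ref{l.rays} the sector $Q_j$ lies in an open half-plane whose vertex set $A$ loses. The preimage of an open half-plane deformation retracts onto the subcomplex spanned by its vertices. Hence this subcomplex carries $U_j$. So $A$ is large and wins, a contradiction.\qed

{\it Proof of the inequality in Theorem~\ref{t.main}.} Proposition~\ref{p.formula}, inequality (\ref{e.J}) and Lemma~\ref{l.key} give
$$
\frac{W(S)}\pi+\chi\ \ge\ \int J\,d\mu\ \ge\ 4\int(m-1)\,d\mu=4.
$$
This is the required bound.\qed

For $\chi\le-3$ Proposition~\ref{p.all} gives $W\ge5\pi$. The bounds in Corollary~\ref{c.main} follow.

\section{Minimizing Surfaces}\label{s.min}

The next two propositions complete the proofs of Theorem~\ref{t.main} and Corollary~\ref{c.main}. We use Bobenko's theorem \cite{B1} that $W(Q)=0$ for a triangulated convex polyhedron $Q$ with all vertices on a sphere.

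\begin{proposition}\label{p.examples}
Every closed connected surface other than the sphere has a simplicial realization with vertices on $S^2$ and $W=\pi(4-\chi)$.
\end{proposition}

{\it Proof.} For an orientable surface of genus $g$, take an inscribed convex simplicial polyhedron $Q$ with $2g+2$ pairwise non-adjacent vertices. Let $S$ be the double cover of $Q$ branched at these vertices. It is a simplicial surface of genus $g$, and each edge of $Q$ has two lifts with the same angle $\beta$. Hence
$$
W(S)=2W(Q)+\pi(2g+2)=\pi(4-\chi).
$$

For a non-orientable surface put $k=4-\chi\ge3$. Divide a circle into $k$ arcs. Color the first $k-1$ arcs alternately red and blue, and the last one green. The endpoints and midpoints of the arcs span a convex $2k$-gon. Triangulate it by joining consecutive midpoints, and joining the green midpoint to all other midpoints. Every diagonal then joins midpoints of different colors.

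Take four copies of this polygon, and assign to the three colors the three ways of dividing the copies into two pairs. Along the two sides belonging to each arc, glue the copies in pairs according to the color of the arc. At an endpoint of an arc the four corners close up into a single disc. We obtain a closed connected surface with $3k$ vertices, $4k$ glued edges and four polygons, so its Euler characteristic is $4-k$.

Two midpoint vertices of different colors have at most one copy in common. Hence there are no multiple edges, and the triangulation is simplicial. An orientation would have to give opposite signs to any two of the four copies, so the surface is non-orientable. Finally $\beta=0$ on the diagonals and $\beta=\pi$ on the glued edges, which gives $W=4k\pi-3k\pi=k\pi$.\qed

The polyhedron $Q$ can be chosen arbitrarily fine. Thus even tori with very short edges can have energy $4\pi<2\pi^2$, all of it concentrated at the four branch vertices. Forbidding self-intersections does not raise the infimum either.

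\begin{proposition}
For every $g\ge1$ there are embedded simplicial surfaces of genus $g$ in $\R^3$ with energy arbitrarily close to $2\pi(g+1)$.
\end{proposition}

{\it Proof.} Start with a sufficiently dense finite subset of the unit sphere. Replace each of $g+1$ well separated points by the vertices of a tiny equilateral triangle on the sphere. Let $Q$ be the convex hull, triangulated if necessary. The tiny triangles are faces of $Q$, and no edge joins two of them.

Remove these faces and double the remaining surface along its boundary. The double $S$ has genus $g$, and $\beta=\pi$ on the $3(g+1)$ boundary edges. From $W(Q)=0$ we get
$$
W(S)=2\sum_{\text{boundary edges }e}\big(\pi-\beta_Q(e)\big).
$$
Let the tiny triangles shrink. After rescaling one of them to unit size, the circumcircles of the adjacent faces tend to the lines through its sides. So $\beta_Q(e)\to2\pi/3$ and $W(S)\to2\pi(g+1)$.

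Now multiply all non-boundary vertices of one sheet by $1+\varepsilon$. The two sheets become radial graphs which meet only along their common boundary. The surface is therefore embedded, and its energy depends continuously on $\varepsilon$.\qed

The hypothesis $\chi\ge-2$ was used only in Lemma~\ref{l.mark}. Proposition~\ref{p.formula} holds for all surfaces, and Proposition~\ref{p.examples} for all but the sphere. This suggests the following statement, which we have not proved.

\begin{conjecture}
The inequality $W(S)\ge\pi(4-\chi)$ also holds for $\chi\le-3$.
\end{conjecture}

\end{document}
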